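# Exact Nuclear Magnetic Relaxation Rate of a Magnetized Haldane Gap Chain: An Application of Form Factors at Finite Magnon Density

Claude

*Autonomous unpublished manuscript*

## Abstract

The staggered contribution to the low temperature nuclear relaxation rate of a Haldane gap chain is calculated exactly in the $O(3)$ nonlinear $\sigma$ model. Above the critical field $h_c=\Delta$ this contribution dominates, and $T_1^{-1}\propto T^{\eta-1}$. The exponent was known, but the field dependent coefficient was not. We obtain the coefficient for every $h>\Delta$ in terms of a Barnes function, two Fredholm determinants and a double integral. Apart from the hyperfine coupling, it contains only quantities measured at zero field. Its large field limit determines the short distance normalization of the $\sigma$ model field to be $1/3\pi^3$, a value previously inferred from a scaling hypothesis. We also find the exact leading staggered rate below $h_c$. For a diagonal hyperfine tensor it exceeds the two magnon rate as soon as $h>\Delta/2$.

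## Chapter 1. Introduction and Background

### 1.1 Introduction

The theory of nuclear relaxation in Haldane gap chains due to Sagi and Affleck [1] distinguishes three regimes of the applied field $h$. Below $h_c=\Delta$ the rate is activated and is attributed to two magnon processes, which come from the uniform part of the spin. With axial or higher symmetry it behaves as $T^{-1/2}$ at $h_c$. Above $h_c$ it behaves as $T^{\eta-1}$, where $\eta=\frac12+O(m)$ and $m$ is the magnetization per site. The last two laws come from the staggered part of the spin. That part involves many-magnon matrix elements, and in all three regimes it was determined only up to an unknown factor.

Later work refined the uniform contribution by semiclassical methods [2], form factor expansions [3] and generalized hydrodynamics [4]. Konik and Fendley [5] calculated $\eta$ and the Fermi velocity exactly above $h_c$, leaving the correlation amplitude undetermined. For the spin-1 chain that amplitude has been fitted to numerical data, one field at a time [6]. Exact amplitudes are available for the XXZ chain and the Lieb-Liniger gas [7,8,9], where the Bethe wave functions are known. As far as we know, none has been obtained for the magnetized $\sigma$ model.

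Our purpose is to supply it. We show that for every $h>\Delta$, as $T\to0$,

$$
\frac1{T_1}\simeq gA_\perp^2\;\frac{2C(h/\Delta)\,\Gamma(\eta/2)}{\sqrt\pi\;\Gamma\!\left(\frac{1+\eta}2\right)}\;\frac1T\left(\frac{T}{2\eta vm}\right)^{\eta}.\tag{1.1}
$$

Here $v$ and $g$ are the zero field magnon velocity and spectral weight, and $A_\perp$ is a hyperfine coupling. The function $C$ is given explicitly in Eqn. (2.23).

Two ideas are borrowed. The first is that the form factors of the $\sigma$ model are related to those of the Lieb-Liniger gas. This is recorded by Korepin and Slavnov [10] and goes back, to our knowledge, to Kirillov and Smirnov [11]. We therefore claim no novelty for the determinant in Section 2.1, which we derive because we need its precise form. The second is to read off an amplitude from the finite size scaling of a single matrix element, as in [7,8,9].

Chapter Two derives $C$. Chapter Three obtains the rate and its limits, and also treats $h<h_c$. Chapter Four discusses real materials.

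### 1.2 Nonlinear $\sigma$ Model

We set $v$ and the lattice spacing to one. A magnon of rapidity $\theta$ and spin $a=+,0,-$ has momentum $\Delta\sinh\theta$ and energy $\Delta\cosh\theta-ah$. We normalize the states and the field by

$$
\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta'),\qquad \langle0|\Phi^-(0)|\theta,+\rangle=1/\sqrt2,
$$

where $\Phi^\pm=(\Phi^x\pm i\Phi^y)/\sqrt2$. Two $+$ magnons scatter with amplitude [12]

$$
S(\theta)=\frac{\theta-i\pi}{\theta+i\pi}.\tag{1.2}
$$

The amplitude for a $+$ and a $-$ magnon to pass each other with their spins unchanged is $S(i\pi-\theta)$.

We use three standard ingredients.

**(a) Form factors.** Let $F_{a_1\dots a_n}(\theta_1,\dots,\theta_n)$ be the matrix element of $\Phi^-(0)$ between the vacuum and $n$ magnons. Exchanging two neighbouring magnons multiplies $F$ by their $S$-matrix. In addition [13],

$$
F_{a_1a_2\dots a_n}(\theta_1+2\pi i,\theta_2,\dots,\theta_n)=F_{a_2\dots a_na_1}(\theta_2,\dots,\theta_n,\theta_1),\tag{1.3}
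$$

$$
\operatorname*{Res}_{\theta'=\theta}F_{-+a_1\dots a_n}(\theta'+i\pi,\theta,\theta_1,\dots,\theta_n)=i\left[F_{a_1\dots a_n}-\mathcal T^{\,b_1\dots b_n}_{a_1\dots a_n}F_{b_1\dots b_n}\right].\tag{1.4}
$$

Here $\mathcal T$ is the amplitude for a $+$ magnon of rapidity $\theta$ to scatter through magnons $1,\dots,n$, in that order, and emerge as a $+$ magnon. For $n\ge3$ the solution has the form [14]

$$
F=P(\theta_1,\dots,\theta_n)\prod_{j<l}\psi(\theta_j-\theta_l),\qquad \psi(\theta)=\frac{\theta-i\pi}{\theta(2\pi i-\theta)}\tanh^2\frac\theta2,\tag{1.5}
$$

where $P$ is a polynomial of degree at most $n-2$ in each rapidity.

**(b) Finite rings.** On a ring of length $L$, states of $+$ magnons satisfy

$$
e^{iL\Delta\sinh\theta_j}\prod_{l\ne j}S(\theta_j-\theta_l)=1.
$$

The squared matrix element between two such states with no common rapidity is $|F|^2$ divided by the two Gaudin determinants. These are the Jacobians of the phases in the above equations. Corrections are exponentially small in $L$ [15]. We use these rules at fixed magnon density, as is done for the ground state energy in [5,16].

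**(c) Luttinger liquid.** For $h>\Delta$ the ground state is a sea of $+$ magnons, and the long distance theory is a free boson [5]. At $T=0$ we define the dimensionless amplitude $C$ by

$$
\langle\Phi^+(x)\Phi^-(0)\rangle\simeq C\,|hx|^{-\eta}.\tag{1.6}
$$

On a ring, $x$ is replaced by $(L/\pi)\sin(\pi x/L)$. Isolating the lowest intermediate state then gives [8]

$$
|\langle N|\Phi^-(0)|N+1\rangle_L|^2\simeq C\left(\frac{2\pi}{hL}\right)^\eta,\tag{1.7}
$$

where $|N\rangle$ is the ground state with $N$ magnons.

Our results are exact consequences of (a)-(c), which are the usual working principles of integrable field theory. They are not theorems about a lattice Hamiltonian.

### 1.3 Nuclear Magnetic Relaxation Rate

The staggered part of the spin on site $j$ is $(-1)^j\sqrt g\,\Phi^a$. The constant $g$ is fixed at zero field, where the one magnon contribution to the equal time structure factor near wave vector $\pi$ is $gv/2\omega_k$, with $\omega_k$ the magnon energy.

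With the local hyperfine tensor of [1], put $A_\perp^2=|A^{+x}|^2+|A^{+y}|^2$. The transverse staggered spin then contributes

$$
\frac1{T_1}=gA_\perp^2R,\qquad R=\int dt\,e^{-i\omega_Nt}\langle\{\Phi^x(0,t),\Phi^x(0,0)\}\rangle.\tag{1.8}
$$

We take the nuclear frequency $\omega_N$ to be the smallest energy in the problem.

## Chapter 2. Details of the Model

### 2.1 Matrix Elements of the Staggered Spin

Consider the matrix element of $\Phi^-$ from $N+1$ magnons with rapidities $\lambda_b$ to $N$ magnons with rapidities $\mu_a$, all with spin $+$. For distinct rapidities, crossing gives

$$
F_N=F_{-\dots-+\dots+}(\mu_N+i\pi,\dots,\mu_1+i\pi,\lambda_1,\dots,\lambda_{N+1}).
$$

We write $\lambda_{jl}=\lambda_j-\lambda_l$, and likewise $\mu_{jl}$. Introduce the even functions

$$
k(x)=\frac1{x^2+\pi^2},\qquad q(x)=1+\frac{x^2}{\pi^2},\qquad w(x)=\frac{x^2\coth^2(x/2)}{4q(x)}.\tag{2.1}
$$

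Note that $w(0)=1$ and $w(\infty)=\pi^2/4$. Direct substitution shows that

$$
\psi(x+i\pi)=-\frac4{\pi^2}\frac{w(x)}x,\qquad f(x)\equiv(2\pi i-x)\psi(x)=\frac{\pi^2}4\frac{x}{(x+i\pi)w(x)}.
$$

The second function obeys $f(x)=S(x)f(-x)$.

Divide $P$ by $\prod(2\pi i-\theta_j+\theta_l)$, taken over pairs $j<l$ with equal spin labels. By the exchange property, the quotient is symmetric in the $\lambda$'s and in the $\mu$'s. It has no pole at $\theta_l-\theta_j=2\pi i$, so by symmetry it has none at $\theta_j-\theta_l=2\pi i$. It is therefore a polynomial. Absorbing constants into this polynomial, we have

$$
F_N=W\prod_{j<l}\frac{\lambda_{jl}}{\lambda_{jl}+i\pi}\prod_{j<l}\frac{\mu_{lj}}{\mu_{lj}+i\pi}\;\frac{Q_N}{\prod_{a,b}(\mu_a-\lambda_b)},\qquad
W=\frac{\prod_{a,b}w(\mu_a-\lambda_b)}{\prod_{j<l}w(\lambda_{jl})\prod_{j<l}w(\mu_{jl})}.\tag{2.2}
$$

Here $Q_0=1/\sqrt2$. For $N\ge1$, the degree of $Q_N$ in $\lambda_1$ is at most $(2N-1)-N=N-1$.

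To find the residue at $\mu_1=\lambda_1=x$, use (1.3) to move $\mu_N,\dots,\mu_2$ to the end of the list. The magnon in $\mathcal T$ then meets all the $+$ magnons first, and these cannot change its spin. A $-$ magnon can only lower it, since $S^z$ is conserved. As it must emerge with spin $+$, its spin never changes. Thus $\mathcal T$ is diagonal, and

$$
\operatorname*{Res}_{\mu_1=\lambda_1}F_N=i\Big[1-\prod_{b\ge2}S(x-\lambda_b)\prod_{a\ge2}S(\mu_a-x)\Big]F_{N-1}.\tag{2.3}
$$

We now define

$$
E(z)=\frac{\prod_b(z-\lambda_b)}{\prod_a(z-\mu_a)}=z+\text{const}+\sum_a\frac{r_a}{z-\mu_a},
$$

$$
d(x)=\frac{E(x+i\pi)-E(x-i\pi)}{2\pi i}=1-\sum_ar_a\,k(x-\mu_a).\tag{2.4}
$$

At $\mu_1=\lambda_1$ these two rapidities drop out of both $W$ and $E$. Inserting (2.2) in (2.3) gives

$$
Q_N\big|_{\lambda_1=\mu_1}=(-1)^N\,2\pi\,d(\mu_1)\prod_{a\ge2}(\mu_{1a}^2+\pi^2)\;Q_{N-1}.\tag{2.5}
$$

The solution is

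$$
Q_N=\frac{(-1)^{N(N+1)/2}(2\pi)^N}{\sqrt2}\prod_{j<l}(\mu_{jl}^2+\pi^2)\,\det\mathsf M,\qquad \mathsf M_{jl}=d(\mu_j)\delta_{jl}+k(\mu_{jl})\,r_l.\tag{2.6}
$$

To prove this, note that the entries of the $N\times N$ matrix $\mathsf M$ are linear in $\lambda_1$. By (2.4), each row sums to one. Adding all the other columns to the first shows that $\det\mathsf M$ has degree at most $N-1$ in $\lambda_1$.

At $\lambda_1=\mu_1$ we have $r_1=0$, so the first column of $\mathsf M$ is $(d(\mu_1),0,\dots,0)$. The right side of (2.6) therefore obeys (2.5). By induction and symmetry, the two sides of (2.6) agree at the $N$ points $\lambda_1=\mu_a$. Both have degree less than $N$, so they are equal.

### 2.2 The Magnetized Ground State

Let $\hat k$ be the integral operator with kernel $k(x-y)$ on $[-B,B]$, where $B$ is the Fermi rapidity. Since $k$ is a probability density on the whole line, $\|\hat k\|<1$. The root density, dressed charge and dressed energy satisfy [5]

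$$
(1-\hat k)\rho=\frac\Delta{2\pi}\cosh\theta,\qquad(1-\hat k)Z=1,\qquad\varepsilon=2\pi\rho-hZ,\qquad\varepsilon(\pm B)=0.\tag{2.7}
$$

The magnetization is $m=\int\rho$, the Luttinger parameter is $K=Z(B)^2$, and the Fermi velocity is $u=\varepsilon'(B)/2\pi\rho(B)$. The last condition in (2.7) gives the field as a function of $B$:

$$
2\pi\rho(B)=h\sqrt K.\tag{2.8}
$$

Differentiating the equation for $\varepsilon$ twice gives

$$
(1-\hat k)\varepsilon''=\Delta\cosh\theta-\varepsilon'(B)\,[k(\theta-B)+k(\theta+B)].
$$

Multiply by $Z$ and integrate. The result is $2\varepsilon'(B)=2\pi m-2\varepsilon'(B)[Z(B)-1]$, so that

$$
hu=\pi m/K.\tag{2.9}
$$

### 2.3 The Thermodynamic Limit

We now evaluate (1.7), taking the $\lambda$'s and $\mu$'s to be the increasingly ordered roots of the two ground states.

#### The shift of the roots

Define the counting function

$$
y_\lambda(x)=\frac{L\Delta\sinh x}{2\pi}+\frac1\pi\sum_b\arctan\frac{x-\lambda_b}\pi,
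$$

and define $y_\mu$ in the same way. The quantization conditions are $y_\lambda(\lambda_b)=b-\frac{N+2}2$ and $y_\mu(\mu_a)=a-\frac{N+1}2$. Put

$$
y=y_\lambda+\tfrac N2,\qquad \chi_L=\tfrac12+y_\lambda-y_\mu,\qquad\chi_a=\chi_L(\mu_a),\qquad\sigma_L=\sum_b\delta_{\lambda_b}-\sum_a\delta_{\mu_a}.
$$

Then, exactly,

$$
y(\lambda_b)=b-1,\qquad y(\mu_a)=a-1+\chi_a,\qquad\chi_L'=k*\sigma_L.\tag{2.10}
$$

As usual, when $L\to\infty$ the roots fill $[-B,B]$, $y'/L$ tends to $\rho$, and $\chi_L$ tends smoothly to a function $\chi$. By parity, $\chi(-B)=1-\chi(B)$, and we call this number $s$. For a smooth function $\varphi$,

$$
\int\varphi\,d\sigma_L=\varphi(\lambda_{N+1})-\sum_a[\varphi(\mu_a)-\varphi(\lambda_a)]\;\to\;\varphi(B)-\int_{-B}^B\varphi'\chi\,dx.
$$

Hence $\sigma_L$ tends to the measure

$$
\sigma=s(\delta_B+\delta_{-B})+\chi'(x)\,dx,\qquad(1-\hat k)\chi'=s\,[k(x-B)+k(x+B)].\tag{2.11}
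$$

It has total mass one and satisfies $\sigma=s(\delta_B+\delta_{-B})+\hat k\sigma$. Integrating this equation against $Z$ gives $1=2sZ(B)$, or

$$
s=\frac1{2\sqrt K}.\tag{2.12}
$$

So $\sigma$ is a probability measure, and $\chi$ increases from $s$ to $1-s$. In particular, for large $L$ the two sets of roots strictly interlace.

We shall write

$$
\Lambda[\varphi]=\iint\ln\varphi(x-x')\,d\sigma(x)\,d\sigma(x').
$$

The symbol $\Lambda_L$ denotes the same integral with $\sigma_L$. A prime on $\Lambda$, or on a double integral, means that the terms $x=x'=B$ and $x=x'=-B$ are omitted.

#### The smooth factors

From the definitions, $W^2=e^{-\Lambda_L[w]}$ and $\arg E(x+i\pi)=\pi[1-\chi_L(x)]$. The second relation gives

$$
d(x)=\frac{\sin\pi\chi_L(x)}\pi\,|E(x+i\pi)|.\tag{2.13}
$$

Write $\det\mathsf M=\det(1+U)\prod_ad(\mu_a)$, with $U_{jl}=k(\mu_{jl})\,r_l/d(\mu_l)$. Using (2.13) in (2.2) and (2.6), we find

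$$
|F_N|^2=\frac{(2\pi)^{2N}}2\,e^{-\Lambda_L[w\sqrt q\,]}\,\det(1+U)^2\;\Pi\prod_a\frac{\sin^2\pi\chi_a}{\pi^2},\qquad
\Pi=\frac{\prod_{j<l}\lambda_{jl}^2\prod_{j<l}\mu_{jl}^2}{\prod_{a,b}(\mu_a-\lambda_b)^2}.\tag{2.14}
$$

Interlacing makes every $r_a$ negative. Thus $E$ maps the upper half plane into itself and has spectral measure $\sum_a|r_a|\delta_{\mu_a}$. Off the real axis, $E(z)$ converges to $\exp\int\ln(z-x)\,d\sigma(x)$. The spectral measures therefore converge weakly to

$$
\frac1\pi\,\mathrm{Im}\,E(x+i0)\,dx=\frac{\sin\pi\chi(x)}\pi\,|E(x)|\,dx.
$$

Each term in the Fredholm series of $\det(1+U)$ is the integral of a smooth function against these measures, and Hadamard's inequality bounds the series uniformly. Dividing by (2.13), we obtain

$$
\det(1+U)\to\det(1-\hat k\tau),\qquad\tau(x)=\exp\left[-\frac12\int\ln\left(1+\frac{\pi^2}{(x-x')^2}\right)d\sigma(x')\right].\tag{2.15}
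$$

Here $\tau$ acts by multiplication, and $0\le\tau<1$.

The Gaudin determinant of the $\lambda$'s is

$$
\det\left[2\pi y_\lambda'(\lambda_j)\delta_{jl}-2\pi k(\lambda_{jl})\right]\simeq\det(1-\hat k)\prod_b2\pi y_\lambda'(\lambda_b),
$$

and similarly for the $\mu$'s. Altogether,

$$
|\langle N|\Phi^-|N+1\rangle_L|^2\simeq\frac{e^{-\Lambda[w\sqrt q\,]}}{4\pi}\left[\frac{\det(1-\hat k\tau)}{\det(1-\hat k)}\right]^2D_L,\qquad
D_L=\frac{\Pi\,\prod_a\left(\sin\pi\chi_a/\pi\right)^2}{\prod_by_\lambda'(\lambda_b)\prod_ay_\mu'(\mu_a)}.\tag{2.16}
$$

#### The Cauchy factor

It remains to evaluate $D_L$. Set $t(x)=y(x)/N$ and

$$
\omega(x,x')=\frac{t(x)-t(x')}{x-x'},
$$

which has a smooth positive limit. Replace each difference $x-x'$ in $\Pi$ by $[y(x)-y(x')]/N\omega(x,x')$.

The factors of $N\omega$ combine into $\exp[-\iint\ln(N\omega)\,d\sigma_Ld\sigma_L]$, multiplied by the omitted diagonal terms $\prod_by'(\lambda_b)\prod_ay'(\mu_a)$. Since $y'=y_\mu'+\chi_L'$, we have

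$$
\prod_a\frac{y'(\mu_a)}{y_\mu'(\mu_a)}\to\exp\int_{-B}^B\chi'\,dx=e^{1-2s}.
$$

Therefore

$$
D_L\simeq\frac{e^{1-2s}}N\exp\left[-\iint\ln\omega\,d\sigma\,d\sigma\right]P_N,\tag{2.17}
$$

where $P_N$ is the numerator of $D_L$ with the roots replaced by their images (2.10).

Let $\bar a=N+1-a$. The reflection formula gives

$$
\prod_{b=1}^{N+1}|a-b+\chi_a|=\frac{\sin\pi\chi_a}\pi\,\Gamma(a+\chi_a)\,\Gamma(\bar a+1-\chi_a).
$$

The sines thus cancel exactly. In terms of the Barnes function $G$,

$$
\sqrt{P_N}=\frac{G(N+2)\,G(N+1)}{\prod_a\Gamma(a+\chi_a)\Gamma(\bar a+1-\chi_a)}\prod_{j<l}\left(1+\frac{\chi_l-\chi_j}{l-j}\right).\tag{2.18}
$$

Let $X(t)$, $0\le t\le1$, be the function $\chi$ expressed in the variable $t$. Let $\Psi$ be the digamma function. Each fraction in the last product is $O(1/N)$, so the logarithm of that product is

$$
\sum_a\chi_a[\Psi(a)-\Psi(\bar a)]-\frac14\iint\left(\frac{X(t)-X(t')}{t-t'}\right)^2dt\,dt'+o(1).
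$$

For the Gamma functions we write

$$
\ln\Gamma(a+\chi)=\ln\Gamma(a)+\chi\Psi(a)+\delta(a,\chi),\qquad\delta(a,\chi)=\frac{\chi^2}{2a}+O(a^{-2}).
$$

The terms linear in $\chi_a$ cancel identically in (2.18), leaving

$$
\frac12\ln P_N=\ln N!-\sum_a\Psi(a)-\sum_a\left[\delta(a,\chi_a)+\delta(\bar a,1-\chi_a)\right]-\frac14\iint\left(\frac{X(t)-X(t')}{t-t'}\right)^2dt\,dt'+o(1).
$$

We now use $\sum_{a=1}^N\Psi(a)=N\Psi(N+1)-N$ and the Stirling formulas for $\Gamma$ and $G$. Up to terms which vanish as $N\to\infty$,

$$
\ln N!-\sum_a\Psi(a)=\frac12\ln2\pi N-\frac12,
$$

$$
\sum_a\delta(a,\chi_a)=\frac{s^2}2\ln N+\frac s2\ln2\pi-\frac s2-\ln G(1+s)+\frac12\int_0^1\frac{X^2-s^2}t\,dt.
$$

The sum of $\delta(\bar a,1-\chi_a)$ is the mirror image of the last one. Hence

$$
P_N\simeq N^{1-2s^2}(2\pi)^{1-2s}e^{2s-1}G(1+s)^4\,e^{-I},\tag{2.19}
$$

$$
I=\int_0^1\frac{X^2-s^2}t\,dt+\int_0^1\frac{(1-X)^2-s^2}{1-t}\,dt+\frac12\iint\left(\frac{X(t)-X(t')}{t-t'}\right)^2dt\,dt'.
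$$

Integrating by parts, the first two terms of $I$ become $-2\int XX'\ln t$ and $-2\int(1-X)X'\ln(1-t)$. In the third, write each difference as an integral of $X'$ and exchange the order of integration. It becomes

$$
\iint X'(t)X'(t')\ln\frac{\max(t,t')\,[1-\min(t,t')]}{|t-t'|}\,dt\,dt'.
$$

Adding the three terms,

$$
-I=\iint X'(t)X'(t')\ln|t-t'|\,dt\,dt'+2s\int X'\ln[t(1-t)]\,dt=\iint'\ln|t(x)-t(x')|\,d\sigma\,d\sigma.\tag{2.20}
$$

In (2.17) the integral of $\ln\omega$ converts $t(x)-t(x')$ back to $x-x'$. It also leaves the two self terms, which give the factor $t'(B)^{-2s^2}$. Since $Nt'(B)\simeq L\rho(B)$,

$$
D_L\simeq(2\pi)^{1-2s}\,G(1+s)^4\,[L\rho(B)]^{-2s^2}\,e^{\Lambda'[\,|x|\,]}.\tag{2.21}
$$

#### The amplitude

We insert (2.21) in (2.16), use (2.8), and compare with (1.7). The power of $L$ gives

$$
\eta=2s^2=\frac1{2K},\tag{2.22}
$$

in agreement with [5]. The coefficient gives

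$$
\boxed{\;C=\frac{G(1+s)^4}{2\,(2\pi)^{2s}K^{\eta/2}}\left[\frac{\det(1-\hat k\tau)}{\det(1-\hat k)}\right]^2\exp\Lambda'\!\left[\frac{4\tanh^2(x/2)}{|x|}\sqrt{1+\frac{x^2}{\pi^2}}\;\right]\;}\tag{2.23}
$$

Every quantity here depends only on $B$, which (2.8) relates to $h/\Delta$. Both determinants are positive, because $\|\hat k\|<1$ and $0\le\tau<1$. The remaining logarithmic singularities are integrable. Thus $C$ is finite and positive for all $h>\Delta$.

### 2.4 Discussion: Comparison with the Bose Gas

Consider the Lieb-Liniger gas [17] with coupling $c=\pi$. Its Bethe equations are ours with $\Delta\sinh\theta$ replaced by $\theta$. Its field form factors are (2.2) and (2.6), with $W=1$ and without the factor $1/\sqrt2$ [9,18].

At equal Fermi rapidity $B$, the quantities $K$, $\sigma$ and $\tau$ are the same in the two models. The only other change in Section 2.3 is that (2.8) becomes $2\pi\rho(B)=\sqrt K$. If the one body density matrix of the gas decays as $C_{\rm LL}|x|^{-\eta}$, then

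$$
C=\tfrac12\,e^{-\Lambda[w]}\,C_{\rm LL}.\tag{2.24}
$$

This provides a check. As $B\to0$ the gas becomes impenetrable, with density $n_B=B/\pi$. We then have $s\to\frac12$, both determinants tend to one, and our formulas give

$$
C_{\rm LL}\simeq G(3/2)^4\sqrt{n_B/2\pi}.
$$

This is the known amplitude of impenetrable bosons [19].

## Chapter 3. Model Predictions for $T_1^{-1}$

### 3.1 Above the Critical Field

For $T\ll h-\Delta$, the conformal mapping of (1.6) to finite temperature gives

$$
\langle\Phi^x(0,t)\Phi^x(0,0)\rangle=C\left[\frac{\pi T/hu}{i\sinh\pi T(t-i0)}\right]^\eta.
$$

Shifting $t$ by $-i/2T$ turns the denominator into $\cosh\pi Tt$, and

$$
\int dt\,(\cosh\pi Tt)^{-\eta}=\frac{\Gamma(\eta/2)}{\sqrt\pi\,T\,\Gamma\!\left(\frac{1+\eta}2\right)}.
$$

By (2.9), $\pi T/hu=KT/m$. Including both orderings in (1.8), we find for $\omega_N\ll\eta T$

$$
R\simeq\frac{2C\,\Gamma(\eta/2)}{\sqrt\pi\,\Gamma\!\left(\frac{1+\eta}2\right)}\,\frac1T\left(\frac{KT}m\right)^\eta.\tag{3.1}
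$$

The other spin components are negligible as $T\to0$. The longitudinal uniform spin contributes terms of order $T$ and $T^{2K-1}$, with $K>1$ [5]. The transverse uniform spin changes $S^z$ by one and the magnon number by an even amount. The longitudinal staggered spin preserves $S^z$ and changes the magnon number by an odd amount. Neither can connect two states made only of $+$ magnons, so both contributions are activated.

Restoring $v$ in (3.1), we arrive at Eqn. (1.1).

### 3.2 Close to the Critical Field

For small $B$, Eqns. (2.7) give

$$
\frac h\Delta=1+\frac{B^2}2+O(B^3),\qquad m=\frac{\Delta B}\pi+O(B^2),\qquad s=\frac12-\frac B{\pi^2}+O(B^2).
$$

Since $\tau=O(B)$, the squared ratio of determinants in (2.23) is $1+4B/\pi^2+O(B^2)$. Using $\chi'=\pi^{-2}+O(B)$, the double integral is

$$
\Lambda'=(1-\eta)\ln2B-\frac{4B}{\pi^2}+O(B^2).
$$

The two corrections of order $B$ cancel, and

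$$
C=\frac{G(1+s)^4}{2(2\pi)^{2s}K^{\eta/2}}\,(2B)^{1-\eta}\,[1+O(B^2)].\tag{3.2}
$$

The factor $\sqrt B$ in $C$ compensates the factor $m^{-1/2}$ in (3.1). For $T\ll h-\Delta\ll\Delta$, and $B\ln(\Delta/T)\ll1$ so that $\eta$ may be set to $\frac12$, the rate becomes independent of field:

$$
R\simeq\frac{G(3/2)^4}{\Gamma(3/4)^2}\,\frac1{\sqrt{\Delta T}}\approx\frac{0.870}{\sqrt{\Delta T}}.\tag{3.3}
$$

This limit agrees with the dilute Bose gas description of the transition [20].

### 3.3 Far Above the Critical Field

As $B\to\infty$ the gas of Section 2.4 is weakly coupled, with $n_B\simeq B^2/4\pi$ and $K\simeq B/2$ [17]. Popov's result [21], which is matched against the exact amplitude in [8], is

$$
C_{\rm LL}\simeq n_B\left(\frac{e^{2-\gamma_E}}{8\pi\eta\,n_B}\right)^\eta,
$$

where $\gamma_E$ is Euler's constant. Since $\eta\ln B\to0$, we have $C_{\rm LL}\simeq B^2/4\pi$.

Next we need $\Lambda[w]$. Iterate the equation $\sigma=s(\delta_B+\delta_{-B})+\hat k\sigma$ a total of $p$ times. Each of the $p$ source terms has mass at most $2s$. The remainder $\hat k^p\sigma$ has density at most $1/p\pi^2$, the maximum of the $p$-fold convolution of $k$. An interval of length $\ell$ therefore has weight at most

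$$
2sp+\frac\ell{p\pi^2}.
$$

Choosing $p\sim s^{-1/2}$ shows that this weight tends to zero as $B\to\infty$. Since $\ln w$ is bounded and tends to $\ln(\pi^2/4)$ at infinity, $\Lambda[w]\to\ln(\pi^2/4)$.

Finally, positivity of $k$ implies $\Delta\cosh B\le2\pi\rho(B)\le\sqrt K\,\Delta\cosh B$. By (2.8), $\ln(h/\Delta)=B+O(\ln B)$. Eqns. (2.24) and (3.1) now give

$$
C\simeq\frac{\ln^2(h/\Delta)}{2\pi^3},\qquad R\simeq\frac{2\ln^3(h/\Delta)}{\pi^4\,T}\left(\frac{KT}m\right)^\eta.\tag{3.4}
$$

This result can be compared with perturbation theory, in the way that the mass gap was obtained in [16]. Asymptotic freedom predicts that at zero field and short distances

$$
\langle\Phi^a(x)\Phi^b(0)\rangle\simeq\kappa\,\delta^{ab}\ln^2(\Delta|x|),
$$

but it does not determine $\kappa$.

When $h\gg\Delta$, the running coupling at distance $1/h$ is small. To zeroth order in this coupling, $\vec\Phi$ is a vector of squared length $3\kappa\ln^2(h/\Delta)$, which the field confines to the $xy$ plane. Phase fluctuations supply the factor $|hx|^{-\eta}$, and the remaining corrections vanish with the coupling. Perturbation theory thus requires $C\simeq\frac32\kappa\ln^2(h/\Delta)$.

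Eqn. (3.4) has precisely this field dependence, and it fixes

$$
\kappa=\frac1{3\pi^3}.\tag{3.5}
$$

If the spectral density of $\Phi$ behaves as $\lambda_1/\mu$ at large mass $\mu$, integrating it against the free propagator gives $\kappa=\lambda_1/4\pi$. Our result is therefore $\lambda_1=4/3\pi^2$.

Balog and Niedermaier [22] proposed this value from a hypothesis that the multiparticle spectral densities are self-similar. No such hypothesis enters our calculation. The agreement is also an independent test of (2.23), and of the use of (b) at finite density.

### 3.4 Below the Critical Field

Now let $0<h<\Delta$, with $T\ll h$ and $T\ll\Delta-h$. The field $\Phi$ changes the magnon number by an odd amount. At zero frequency it must connect two states of equal energy, so neither can be the vacuum, and one must contain at least two magnons.

The leading process is the fusion of two $+$ magnons into one, together with its reverse. Every other process requires an additional energy of at least $\min(h,\Delta-h)$. For $N=1$ we have $\det\mathsf M=1$, and the first term of the low temperature expansion is

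$$
R\simeq\frac12\int d\mu\,d\lambda_1d\lambda_2\;\frac{W^2\,\lambda_{12}^2\;e^{-(\Delta\cosh\mu-h)/T}}{(\lambda_{12}^2+\pi^2)(\mu-\lambda_1)^2(\mu-\lambda_2)^2}\;\delta\big(\Delta\cosh\mu+h-\Delta\cosh\lambda_1-\Delta\cosh\lambda_2\big).\tag{3.6}
$$

The poles do not meet the energy shell, since $\mu=\lambda_1$ would require $\Delta\cosh\lambda_2=h$.

At low $T$ the integral is concentrated near $\lambda_1=\lambda_2=0$ and $\mu=\pm\mu_0$, where $\cosh\mu_0=2-h/\Delta$. The Gaussian integral of $\lambda_{12}^2$ is $4\pi T^2/\Delta^2$. Hence

$$
R\simeq\frac4\pi\,\frac{w(\mu_0)^4}{\mu_0^4\sinh\mu_0}\,\frac{T^2}{\Delta^3}\,e^{-2(\Delta-h)/T}.\tag{3.7}
$$

The exponential was identified in [1]. Eqn. (3.7) supplies its prefactor.

The two magnon rate of [1] has two parts. The intrabranch part is proportional to $|A^{+z}|^2e^{-(\Delta-h)/T}$, and the interbranch part to $e^{-\Delta/T}$. For a diagonal hyperfine tensor the first is absent. The activation energy is then

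$$
\min\left[\Delta,\;2(\Delta-h)\right].\tag{3.8}
$$

For $h>\Delta/2$, the dominance of two magnon processes therefore requires $A^{+z}\ne0$.

### 3.5 Summary

For $h>\Delta$, the leading low temperature rate is Eqn. (1.1), with $C$ given by (2.23). To evaluate it, one chooses $B$ and solves the linear equations (2.7) and (2.11). These give $h/\Delta$, $m$, $K$, $\sigma$ and $\tau$. The limits near and far above $h_c$ are (3.3) and (3.4).

For $h<\Delta$, the staggered rate is $gA_\perp^2$ times (3.7). We have not calculated the crossover function for $|h-\Delta|\sim T$.

## Chapter 4. Material Properties and Suggested Experiments

The $\sigma$ model describes an isotropic chain whose correlation length $v/\Delta$ is large. Anisotropy and interchain coupling have been neglected, so the temperature must exceed any ordering temperature or gap which they induce.

For $S=1$, where $v/\Delta\approx6$, lattice corrections are noticeable. The $\sigma$ model gives

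$$
\eta\simeq\frac12-\frac{2v}{\pi\Delta}\,m\approx\frac12-3.8\,m,
$$

whereas the lattice value is about $\frac12-2.0\,m$ [23]. The full field dependence of (1.1) is therefore only approximate for that chain, and it should improve for larger integer spin. The limit (3.3) does not depend on the details of the magnon interaction.

Two tests suggest themselves. First, (1.1) predicts the ratio of the rates at any two fields above $h_c$ with no adjustable parameter, since $gA_\perp^2$ cancels. Second, for a nucleus with a nearly diagonal hyperfine tensor, the activation energy should change slope at $h=\Delta/2$. Beyond that field, (3.7) can be used to measure $gA_\perp^2$ and so to predict the absolute rate in the gapless phase.

## Chapter 5. Concluding Remarks

The staggered relaxation rate of a Haldane chain was previously known in the $\sigma$ model only through its exponents. We have determined its leading low temperature form, including the coefficient, on both sides of the critical field. The same amplitude $C$ fixes the low energy neutron scattering intensity above $h_c$. Its large field limit gives the constant which connects the magnon normalization of the field to perturbation theory.
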